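\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\sj}{\mathrm J}

\begin{document}
\title{\bf Zeros of quantum $6j$-symbols and the volume of deeply truncated polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belletti and Yang conjectured that the discrete Fourier transforms of Yokota invariants grow at the rate given by the volume of deeply truncated polyhedra, and proved this for tetrahedra with small dihedral angles. For regular colors above $r/2$, we prove the conjecture with no smallness assumption in two infinite families. The first consists of all polyhedra obtained by triangle moves whose edges of deep truncation are separated, with arbitrary dihedral angles. The second consists of hyperideal prisms and pyramids with any number of sides, and includes all the non-obtuse ones. The key point is that, as a function of one color, a squared quantum $6j$-symbol is an even trigonometric polynomial whose zeros can be located. This makes the cancellation of the large Fourier modes exact, and lets us reach saddle points far from the real axis.
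\end{abstract}

\section{Introduction}

The Volume Conjecture of Chen and Yang\,\cite{CY} and its relative versions concern sums of products of quantum $6j$-symbols at $q=e^{2\pi\ii/r}$, with $r$ odd. Such a sum is typically exponentially smaller than its largest term, and the saddle point that should govern it is displaced from the real axis by the hyperbolic lengths of the edges being summed over. The usual estimates therefore require these lengths to be short. In this paper we remove this restriction for sums in which every $6j$-symbol contains one summation variable.

Let $\Gamma$ be a polyhedral graph and let $(I,J)$ be a partition of its edges. The discrete Fourier transform of the Yokota invariant $\mathrm Y_r$ is
$$\widehat{\mathrm Y}_r(\Gamma,b_I;a_J)=\sum_{a_I}\prod_{i\in I}\mathrm H(a_i,b_i)\,\mathrm Y_r(\Gamma,a_I,a_J),$$
where $\mathrm H(a,b)=(-1)^{a+b}[(a+1)(b+1)]$. We always assume that the invariant does not vanish for trivial reasons, that is, that $a_J$ extends to an $r$-admissible coloring. For a color $a\in\{0,\dots,r-2\}$ we write
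$$\hbar=\frac{2\pi}{r},\qquad x(a)=\hbar(a+1)-\pi.$$

\begin{conjecture}[Belletti--Yang\,\cite{BY}]\label{conj}
Let $P$ be a deeply truncated polyhedron with $1$-skeleton $\Gamma$, edges of deep truncation $I$, and dihedral angles $\theta_e$. If $|x(b_i^{(r)})|\to\theta_i$ for $i\in I$ and $|x(a_j^{(r)})|\to\theta_j$ for $j\in J$, then as $r$ varies over the odd integers,
$$\lim_{r\to\infty}\frac{2\pi}{r}\log\big|\widehat{\mathrm Y}_r(\Gamma,b_I^{(r)};a_J^{(r)})\big|=2\Vol(P).$$
\end{conjecture}

In \cite{BY} this is proved for the tetrahedron with sufficiently small angles, and it is observed that the same proof applies, again for small angles, to the graphs obtained from the tetrahedron by repeatedly replacing a vertex with a triangle. We call these graphs \emph{stacked}. The dual of a stacked graph bounds a triangulated ball with no interior vertices or edges. Its tetrahedra, which we call \emph{blocks}, are the quadruples of pairwise adjacent faces of $\Gamma$, and each block determines six edges of $\Gamma$. We say that $I$ is \emph{separated} if no block contains two edges of $I$.

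\begin{theorem}\label{main}
Let $\Gamma$ be stacked and let $I$ be separated. If $a_j^{(r)}>r/2$ for all $j\in J$, then Conjecture \ref{conj} holds for every deeply truncated polyhedron with these data, whatever its dihedral angles.
\end{theorem}

The number and the lengths of the edges of deep truncation are unrestricted here, and the colors $b_i^{(r)}$ may lie on either side of $r/2$. Our second result leaves the class of stacked graphs.

\begin{theorem}\label{prism}
Let $I=\varnothing$ and $a_j^{(r)}>r/2$ for all $j$. Then Conjecture \ref{conj} holds for
\begin{enumerate}[(1)]
\item every hyperideal prism in which, for each lateral face, the dihedral angles with the two bases add up to less than $\pi$;
\item every hyperideal pyramid whose dihedral angles along the base are acute.
\end{enumerate}
\end{theorem}

For $I=\varnothing$ the conjecture is a form of the Volume Conjecture for polyhedra\,\cite{KM2,B}. At this root of unity it is known in cases where the invariant is a product of $6j$-symbols\,\cite{C,CM,BY2}; a version at another root of unity is studied in \cite{CGV}. The invariant of a prism with more than three sides, such as the cube, is instead a sum $\sum_a[a+1]\prod 6j$ of Turaev--Viro type. It exhibits the ``big cancellation'' described by Chen and Murakami\,\cite{CM}, who proposed to explain this cancellation by a reflection symmetry. Shen\,\cite{S} proved such a symmetry to exponential accuracy, and Meng, Wu and Yang\,\cite{MWY} found exact reflected formulas; see also \cite{MWYY}. These were applied to long Dehn fillings and to one-edge triangulations. The device of passing to a lattice twice as fine, which we also use, appears in \cite{MWY,MWYY}. What is new here is global control of the reflection-symmetric interpolation in the complex plane.

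\begin{remark}
These results fall short of the full conjecture. We do not treat blocks with two or more edges of deep truncation, general polyhedral graphs, or regular colors below $r/2$, which is the convention of \cite{B}. The condition $a_j>r/2$ is what allows the interpolation to be a polynomial of the correct degree.
\end{remark}

\noindent\textbf{Outline of the proof.}
In Proposition \ref{factor} we use the classical link between $6j$-symbols and Askey--Wilson polynomials to write a squared $6j$-symbol as an even entire function of one color, and we locate its zeros. Lemma \ref{far} controls this function at the non-admissible colors. In Section \ref{geo} we identify its growth with the co-volume function of \cite{BY}, and deduce three monotonicity properties from the position of the zeros. In Section \ref{asy} we write the Fourier transform as a single contour integral. The minimum principle and the monotonicity properties then produce a contour on which the geometric saddle point dominates.

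\section{Preliminaries}

\subsection{Deeply truncated polyhedra and Gram matrices}

A deeply truncated polyhedron with $1$-skeleton $\Gamma$ is a compact convex hyperbolic polyhedron with a face $H_f$ for each face $f$ of $\Gamma$ and a face $T_v$ for each vertex $v$. If $v\in f$, then $T_v$ and $H_f$ meet orthogonally along an edge. An edge of $\Gamma$ with endpoints $v,v'$ and adjacent faces $f,f'$ is realized either by a \emph{regular edge} $H_f\cap H_{f'}$ or by an \emph{edge of deep truncation} $T_v\cap T_{v'}$. In the second case it is the common perpendicular of $H_f$ and $H_{f'}$. These polyhedra are simple, so they are determined by their dihedral angles\,\cite{RH}. When all edges are regular, we call the polyhedron \emph{hyperideal}.

Label the edges of a tetrahedron so that its vertices are $123$, $156$, $246$ and $345$. Edge $1$ will be called the \emph{axis}. Let $\mathcal A$ be the convex set of $(\theta_2,\dots,\theta_6)\in(0,\pi)^5$ with
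$$\theta_2+\theta_4+\theta_6<\pi,\quad \theta_3+\theta_4+\theta_5<\pi,\quad \theta_2+\theta_3<\pi,\quad\theta_5+\theta_6<\pi.$$
For a point of $\mathcal A$, let $c_j=\cos\theta_j$ and
$$G=G(c)=\begin{bmatrix}1&-c&-c_2&-c_6\\-c&1&-c_3&-c_5\\-c_2&-c_3&1&-c_4\\-c_6&-c_5&-c_4&1\end{bmatrix},$$
with cofactors $G_{ij}$. Put
$$(n_1,n_2,n_3,n_4)=(\theta_2+\theta_3,\ \theta_6+\theta_5,\ \theta_2-\theta_3,\ \theta_6-\theta_5),\qquad \tau_i=\pi-|n_i|,$$
and let $t_1\leqslant\dots\leqslant t_4$ be the $\tau_i$ in increasing order. Then
\begin{equation}\label{jac}
G_{33}G_{44}=\prod_{i=1}^4(c-\cos\tau_i),\qquad G_{34}^2-G_{33}G_{44}=(c^2-1)\det G.
\end{equation}
Also $G_{12}^2-G_{11}G_{22}=-\sin^2\theta_4\det G$, where $G_{11},G_{22}<0$ do not depend on $c$, and $G_{12}$ is a non-constant affine function of $c$. Hence $\det G$ is a concave quadratic polynomial in $c$ with two distinct real roots. Let
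$$F(c)=\frac{G_{34}}{\sqrt{G_{33}G_{44}}}.$$
For $0<x<t_1$ there is a hyperideal tetrahedron $\Delta_x$ with angle $x$ at the axis, and its axis has length $\operatorname{arccosh}F(\cos x)$. If instead the axis is an edge of deep truncation of length $l$, then the cosine of its angle is $F(\cosh l)$\,\cite{BY}. In general, $F(\cosh l)$ is the cosine of the angle between the projections of the last two normal vectors to the orthogonal complement of the first two.

\subsection{Quantum $6j$-symbols and Yokota invariants}

Let $[n]=\sin(\hbar n)/\sin\hbar$. A triple of colors is $r$-admissible if it satisfies the triangle inequalities and its sum is even and at most $2r-4$. Let $T_1,\dots,T_4$ be the half-sums of the colors at the vertices $123$, $156$, $246$, $345$, and let $Q_1,Q_2,Q_3$ be the half-sums over $1245$, $1346$, $2356$. The quantum $6j$-symbol is
$$\sj=\ii^{-\sum a_j}\,\Delta_1\Delta_2\Delta_3\Delta_4\sum_{k=\max T_i}^{\min Q_j}\frac{(-1)^k[k+1]!}{\prod_i[k-T_i]!\prod_j[Q_j-k]!},$$
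where for a vertex with colors $a,a',a''$ and half-sum $T$,
$$\Delta^2=\frac{[T-a]!\,[T-a']!\,[T-a'']!}{[T+1]!}.$$
We use the orthogonality relation\,\cite{KL}
\begin{equation}\label{orth}
\sum_{a_1}[a_1+1]\,\sj^2=\pm\frac1{[a_4+1]}.
\end{equation}
We also use Costantino's theorem\,\cite{C,BDKY}: if the $|x(a_j)|$ of an $r$-admissible sequence converge to the dihedral angles of a hyperideal tetrahedron, then $\hbar\log|\sj|$ converges to its volume.

The following formulas are standard consequences of the fusion rule\,\cite{KL,B}. For a stacked graph,
\begin{equation}\label{Ystack}
\mathrm Y_r=\prod_{\text{blocks }B}\sj_B^2.
\end{equation}
The dual of a prism with $d$ sides bounds a bipyramid, which is the union of $d$ tetrahedra around an axis. If $\sj_1(a),\dots,\sj_d(a)$ are their $6j$-symbols with the axis colored by $a$, then
\begin{equation}\label{Yprism}
|\mathrm Y_r|=\Big|\sum_a\mathrm H(a,0)\prod_{i=1}^d\sj_i(a)\Big|^2.
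\end{equation}
In each of these tetrahedra, edge $4$ is a lateral edge of the prism, edges $2,6$ lie on one base, and edges $3,5$ lie on the other. Finally, doubling a colored pyramid at its apex gives a colored prism. Fusing the lateral edges of this prism gives
\begin{equation}\label{Ypyr}
|\mathrm Y_r(\text{prism})|=|\mathrm Y_r(\text{pyramid})|^2.
\end{equation}

\subsection{Askey--Wilson polynomials}\label{AW}

Let $P_k$ be the monic Askey--Wilson polynomials in $y=\zeta+\zeta^{-1}$, with base $t$ and parameters $X_1,\dots,X_4$. They are symmetric in the parameters. We need the following identities of rational functions\,\cite[Section 14.1]{KLS}. With $X=X_1X_2X_3X_4$, the Ismail--Wilson generating function gives
\begin{equation}\label{IW}
\sum_{j=0}^n\frac{(X_1\zeta,X_2\zeta;t)_{n-j}\,(X_3/\zeta,X_4/\zeta;t)_j}{(t,X_1X_2;t)_{n-j}\,(t,X_3X_4;t)_j}\,\zeta^{2j-n}=\frac{(Xt^{n-1};t)_n}{(t,X_1X_2,X_3X_4;t)_n}\,P_n(y).
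\end{equation}
The three-term recurrence is
\begin{equation}\label{rec}
P_{k+1}=(y-X_1-X_1^{-1}+A_k+C_k)P_k-A_{k-1}C_kP_{k-1},
\end{equation}
and $P_{k+1}/P_k=A_k$ at $y=X_1+X_1^{-1}$. Suppose $t=q^2$ and $X_i=q^{m_i+1}$. Write $s(u)=2\sin\hbar u$, $\sigma_{ij}=\frac{m_i+m_j}2$ and $M=\frac12\sum m_i$. Then the coefficients are
\begin{equation}\label{AC}
\begin{split}
A_k&=-\frac{s(k+1+M)\,s(k+1+\sigma_{12})\,s(k+1+\sigma_{13})\,s(k+1+\sigma_{14})}{s(2k+1+M)\,s(2k+2+M)},\\
C_k&=-\frac{s(k)\,s(k+\sigma_{23})\,s(k+\sigma_{24})\,s(k+\sigma_{34})}{s(2k+M)\,s(2k+1+M)}.
\end{split}
\end{equation}

\section{The zeros of quantum $6j$-symbols}

Fix colors $a_2,\dots,a_6>r/2$ such that the triples $246$ and $345$ are $r$-admissible and $(x(a_2),\dots,x(a_6))\in\mathcal A$. Exchanging $(2,6)$ with $(3,5)$ if necessary, we assume $a_2+a_6\geqslant a_3+a_5$. Let $n=r-2-T_3$ and
$$m_1=a_2+a_3-r+2,\quad m_2=a_6+a_5-r+2,\quad m_3=a_2-a_3,\quad m_4=a_6-a_5.$$
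Then $m_1>|m_3|$, $m_2>|m_4|$, $m_3+m_4\geqslant0$ and $m_1,m_2<r/2$. It follows that
\begin{equation}\label{range}
0\leqslant\sigma_{ij}\leqslant M,\qquad 2n+M=r-2-a_4<\frac r2-2.
\end{equation}
For an integer $m\geqslant0$, define the even functions
$$B_m(z)=\prod_{j}2\cos\Big(\frac z2+\hbar j\Big),\qquad B_{-m}=\frac1{B_m},$$
where $j$ runs over $-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2$. Since $m_3\equiv m_4\pmod 2$ and $m_3+m_4\geqslant0$, the product $B_{m_3}B_{m_4}$ is entire. Let $P_n$ have the parameters of (\ref{AC}). We write $a=a_1$, and below a \emph{constant} is a nonzero number independent of $a$.

\begin{proposition}\label{factor}
There is a real constant $K$ such that the even entire function
$$R(z)=K\,B_{m_1}(z)B_{m_2}(z)B_{m_3}(z)B_{m_4}(z)\,P_n(-2\cos z)^2$$
satisfies $R(x(a))=\sj^2$ for every $r$-admissible value of $a$. The zeros of $c\mapsto P_n(-2c)$ are real and less than $-\cos\hbar(m_i+1)$ for each $i$.
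\end{proposition}

\begin{proof}
We have $T_3\geqslant T_4$ and $Q_3>r-2$, and the terms of $\sj$ with $k>r-2$ vanish. Put $k=T_3+j$ with $0\leqslant j\leqslant n$, and $k_i=\frac{a-m_i}2$ for $i=3,4$. Since $[r-u]=-[u]$, we have $(-1)^k[k+1]!=-[r-1]!/[n-j]!$. Hence the sum in the definition of $\sj$ equals
$$\frac{-[r-1]!}{[r-2-T_1]!\,[r-2-T_2]!\,[k_3]!\,[k_4]!}\sum_{j=0}^n\frac{\prod_{i=0}^{n-j-1}[T_1+2+i][T_2+2+i]\ \prod_{i=0}^{j-1}[k_3-i][k_4-i]}{[n-j]!\,[n-j+\sigma_{12}]!\,[j]!\,[j+\sigma_{34}]!}.$$
The terms outside the original range of summation vanish because of the two products. With $\zeta=q^{a+1}=-e^{\ii x(a)}$, the last sum is a constant times the left side of (\ref{IW}). By (\ref{range}), no denominator in (\ref{IW}) vanishes, and neither does $(Xt^{n-1};t)_n$. Therefore
\begin{equation}\label{single}
\sj=\mathrm{const}\cdot\frac{\ii^{-a}\,\Delta_1\Delta_2}{[r-2-T_1]!\,[r-2-T_2]!\,[k_3]!\,[k_4]!}\;P_n(-2\cos x(a)).
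\end{equation}
Using $[T_1+1]!\,[r-2-T_1]!=-(-1)^{T_1}[r-1]!$, we get
\begin{equation}\label{face}
\begin{split}
\frac{(-1)^{T_1}\Delta_1^2}{[r-2-T_1]!^2\,[\frac{a+m_3}2]!\,[\frac{a-m_3}2]!}&=\mathrm{const}\cdot B_{m_1}(x(a)),\\
\frac{[\frac{a+m_3}2]!}{[\frac{a-m_3}2]!}&=\mathrm{const}\cdot B_{m_3}(x(a)),
\end{split}
\end{equation}
and likewise at the vertex $156$. The parity of $a$ is fixed, so squaring (\ref{single}) gives the first claim.

By (\ref{AC}) and (\ref{range}), $A_k<0$ for $0\leqslant k<n$ and $C_k<0$ for $0<k<n$. So (\ref{rec}) is a real recurrence with $A_{k-1}C_k>0$, and the zeros of $P_n$ are real. At $y=2\cos\hbar(m_1+1)$ the signs of $P_0,\dots,P_n$ alternate, so by Sturm's theorem this point lies to the left of all the zeros. By symmetry, the same holds for $m_2,m_3,m_4$.
\end{proof}

The function $R$ need not vanish at the non-admissible colors. The next lemma shows that it is harmless there. Its proof is an elementary counterpart of the orthogonality of Askey--Wilson polynomials for a hyperbolic weight; compare \cite{St}.

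\begin{lemma}\label{far}
Let $0\leqslant a\leqslant r-2$ have the parity of $a_2+a_3$, and suppose $R(x(a))\neq0$. Then either the triples $123$ and $156$ are both $r$-admissible, or neither is and $|R(x(a))|\leqslant4$.
\end{lemma}

\begin{proof}
If $a+a_2+a_3>2r-4$, then $B_{m_1}(x(a))=0$, and similarly for $156$. For $i=3,4$, the order of $B_{m_i}$ at $x(a)$ is the sign of $m_i$ if $a<|m_i|$, and is $0$ otherwise. So if one triple is not admissible and $R(x(a))\ne0$, then $m_3m_4<0$ and $a<\min\{|m_3|,|m_4|\}$. In this case neither triple is admissible, and we call the color $a$ \emph{far}.

Let $p=a_2+a_3$. Apply the residue theorem to $R(z)\sin z/\cos(\pi z/\hbar)$ on the strip $|\mathrm{Re}\,z|\leqslant\pi$. This function is odd and is regular at $\pm\pi$. It decays exponentially in the strip, because $R$ has exponential type $2n+M<\frac r2-2$. Its poles are the points $\pm x(a)$ with $a\equiv p\pmod2$. We obtain
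\begin{equation}\label{sumrule}
\sum_{a\equiv p}[a+1]\,R(x(a))=\frac{(-1)^p}{\hbar\sin\hbar}\int_0^\infty R(\pi+\ii l)\,\frac{\sinh l}{\sinh(\pi l/\hbar)}\,dl.
\end{equation}
For $l>0$, $B_m(\pi+\ii l)$ is a positive multiple of $(-\ii)^m$. So the right side has the sign of $(-1)^{p+M}K$.

Now let $a$ be far. Then $[a+1]>0$, and $B_m(x(a))=\prod_js(\frac{a+1}2+j)$. For $i=1,2$, exactly $\frac{m_i-a-1}2$ factors of $B_{m_i}$ are negative. After cancellation, $B_{m_3}B_{m_4}$ consists of $\sigma_{34}$ pairs of factors with indices $\pm j$, and each pair has negative product. So $[a+1]R(x(a))$ has the sign of $(-1)^{p+M+1}K$, opposite to that of the right side of (\ref{sumrule}).

Moving the far terms to the right side, we see that each of them is at most the absolute value of the sum over the admissible colors. By (\ref{orth}) this is $1/|[a_4+1]|$. Since $|[u]|\geqslant\frac12$ for $0<u<r$, the lemma follows.
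\end{proof}

\section{The geometry of the limit potential}\label{geo}

Now let the colors $a_2,\dots,a_6>r/2$ depend on $r$, with $x(a_j)\to\theta_j$ and $(\theta_2,\dots,\theta_6)\in\mathcal A$. We write $z=x+\ii l$ and $D=\{0<x<\pi,\ l>0\}$. Measures in the variable $s\in(0,\pi)$ are regarded as measures in the variable $c=\cos s$. Let $\mu_0=ds$; its potential is
$$\int\log|2\cos z-2c|\,d\mu_0(c)=\pi|l|.$$

\subsection{The limit potential}

\begin{proposition}\label{limit}
The functions $\hbar\log|R|$ converge in $L^1_{\rm loc}(\mathbb C)$ to a continuous subharmonic function
$$U(z)=\mathrm{const}+\int\log|2\cos z-2c|\,d\mu(c)$$
with the following properties.
\begin{enumerate}[(1)]
\item $\mu$ is a compactly supported positive measure on $\mathbb R$ of mass $\pi-\theta_4$, and $\mu=\mu_0-\nu_-+\nu_+$, where
$$\nu_-=\tfrac12\big(\mathbf 1_{(0,t_1)}+\mathbf 1_{(0,t_2)}\big)ds$$
and $\nu_+\geqslant0$ is supported in $c\leqslant\cos t_3$.
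\item $U(x)=2\Vol(\Delta_x)$ for $0<x<t_1$.
\item The holomorphic function $\Theta=U_l+\ii U_x$ on $D$ satisfies $\cos^2\Theta=F(\cos z)^2$, and $\cos\Theta(\ii l)=F(\cosh l)$ for $l>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The denominators in (\ref{AC}) are bounded away from $0$, since $\hbar M\to\theta_2+\theta_6$ and $\hbar(2n+M)\to\pi-\theta_4$. So the zeros of $P_n$ are uniformly bounded. Pass to a subsequence along which the labelling is fixed and $\hbar$ times the counting measure of the zeros of $P_n(-2c)$ converges to a measure $\rho$. By Proposition \ref{factor}, $\rho$ is supported in $c\leqslant\cos t_4$. The factor $B_{m_i}$ contributes $\pm\frac12\mathbf 1_{(\tau_i,\pi)}ds$, with the sign of $n_i$. At most one $n_i$ is negative, and in that case it has the smallest absolute value. Hence
$$\mu=\tfrac12\big(\mathbf 1_{(t_1,\pi)}+\mathbf 1_{(t_2,\pi)}+\mathbf 1_{(t_3,\pi)}\pm\mathbf 1_{(t_4,\pi)}\big)ds+2\rho,$$
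which gives (1).

Up to the additive constant, the convergence is locally uniform near the interval $(-t_1,t_1)$. Costantino's theorem then shows that the constant converges and that (2) holds. Since $U$ is even in $l$, (2) determines $U$, so the whole sequence converges.

By the Schl\"afli formula, $\Theta(x)=-\ii\operatorname{arccosh}F(\cos x)$ on $(0,t_1)$. Analytic continuation gives (3). It follows that $\Theta$ extends continuously to $\overline D$, apart from at most logarithmic singularities at the $\tau_i$. So $U$ is continuous.
\end{proof}

\begin{proposition}\label{mono}
\begin{enumerate}[(1)]
\item For $l>0$, $\Theta(\ii l)=U_l(\ii l)$ has positive derivative, and it increases from $0$ to $\pi-\theta_4$.
\item $U$ is decreasing on $[0,t_3]$.
\item $U_l(\pi+\ii l)\geqslant\pi-\theta_4$ for all $l>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\nu_+$ has smaller mass than $\nu_-$. Write $C=\cosh l$.

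(1) We have $\Theta(\ii l)=\int\frac{\sinh l}{C-c}\,d\mu$, which gives the two limits. Its derivative is
$$\int\frac{cC-1}{(C-c)^2}\,d\nu_--\int\frac{cC-1}{(C-c)^2}\,d\nu_+.$$
The average of the integrand over $s\in(0,t)$ is $\frac{\sin t}{t(C-\cos t)}>0$. For $c\leqslant\cos t$, the integrand is negative if $c\leqslant0$, and otherwise
$$\frac{cC-1}{(C-c)^2}\leqslant\frac{c}{C-c}\leqslant\frac{\cos t}{C-\cos t}<\frac{\sin t}{t(C-\cos t)}.$$
Taking $t=t_1,t_2$ and comparing masses shows that the derivative is positive.

(2) The potential of $\mu_0$ is constant on the real axis, and that of $\nu_+$ is non-increasing on $[0,t_3]$. The potential of $-\mathbf 1_{(0,t)}ds$ has derivative
$$-\log\bigg|\frac{\sin\frac{x+t}2}{\sin\frac{x-t}2}\bigg|<0.$$

(3) On the line $x=\pi$ we have $\cos z=-C<-1$ and $G_{33}G_{44}>0$. By (\ref{jac}) and Proposition \ref{limit}(3), where $\det G<0$ the function $\Theta$ is real and not in $\pi\mathbb Z$. In particular $U_x=0$ there, so $\mu$ has no mass there. Where $\det G\geqslant0$, we have $U_l=\mathrm{Re}\,\Theta\in\pi\mathbb Z$. Since $\det G$ is a concave quadratic, the line consists of an unbounded \emph{outer} interval with $\det G<0$, possibly preceded by a \emph{band} with $\det G\geqslant0$, which is possibly preceded by an \emph{inner} interval with $\det G<0$.

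On the outer interval $\mu$ is supported in $c>-C$, and
$$U_l-(\pi-\theta_4)=\int k\,d\nu_+-\int k\,d\nu_-,\qquad k(c)=\frac{\sinh l}{C+c}-1.$$
The function $k$ is decreasing in $c$, and $\int k\,d\mu_0=0$. So the $\nu_-$-average $\bar k$ of $k$ is non-positive, and $k\geqslant\bar k$ on the support of $\nu_+$. Comparing masses gives $U_l\geqslant\pi-\theta_4$.

By continuity, on the band $U_l=j\pi$ for a fixed integer $j\geqslant1$. Let $l_0>0$ be the common endpoint of the inner interval and the band. As $\det G$ has a simple zero there, $\Theta-j\pi\sim\lambda\sqrt{l_0-l}$ on the inner side, with $\lambda\neq0$. On the inner interval
$$\frac{d\Theta}{dl}=\int\frac{1+cC}{(C+c)^2}\,d\mu(c).$$
This is bounded above near $l_0$, because the integrand is negative for $c<-1$ and bounded for $|c|\leqslant1$. So $\lambda>0$. Since $\Theta$ avoids $\pi\mathbb Z$ on the inner interval, $\Theta>j\pi$ on all of it.
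\end{proof}

\subsection{Volumes}

Define
\begin{equation}\label{v}
v(l)=U(\ii l)-l\,\Theta(\ii l),\qquad U(\ii l)=U(0)+\int_0^l\Theta(\ii u)\,du.
\end{equation}
By Proposition \ref{limit} and the Schl\"afli formula, $U(0)$, $\Theta(\ii l)$ and $v(l)$ are real-analytic functions on $\mathcal A\times(0,\infty)$.

\begin{lemma}\label{block}
Suppose that
\begin{equation}\label{gray}
\cos\theta_j\cosh l+\cos\theta_k>0\qquad\text{whenever }\{j,k\}=\{2,3\}\text{ or }\{5,6\}.
\end{equation}
Then there is a deeply truncated tetrahedron with regular angles $\theta_2,\dots,\theta_6$ whose axis is an edge of deep truncation of length $l$. Its angle at the axis is $\Theta(\ii l)$, and its volume is $v(l)/2$.
\end{lemma}

\begin{proof}
The inequalities (\ref{gray}) are affine in $\cosh l$ and hold at $l=0$. So they persist when $l$ decreases, and they define a connected open subset of $\mathcal A\times(0,\infty)$. By Proposition \ref{mono}(1) and (\ref{jac}), $\det G(\cosh l)<0$. So $G(\cosh l)$ has signature $(3,1)$ and determines four planes, together with the four truncating planes orthogonal to the dual basis.

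For small angles and small $l$, Andreev's theorem\,\cite{A} gives a tetrahedron with angle $\Theta(\ii l)$ at the axis. Its axis has length $l$, since $\Theta(\ii l)$ is injective. This tetrahedron persists under deformation unless the length of some edge tends to $0$, and we check that this cannot happen.

The truncation faces at $246$ and $345$ are triangles with the given angles. Those at $123$ and $156$ are quadrilaterals with base $l$. Their legs $h$ satisfy
$$\sinh h=\frac{\cos\theta_j\cosh l+\cos\theta_k}{\sin\theta_j\sinh l}>0,$$
and their fourth sides have length at least $l$. Finally, a regular edge of length $0$ would make two truncating planes coincide, which is impossible as $\det G\neq0$.

As $l\to0$, the volume tends to $\lim_{x\to0}\Vol(\Delta_x)=U(0)/2$. The Schl\"afli formula and (\ref{v}) then give the volume. In other words, $U(\ii l)/2$ is the co-volume of \cite{BY}.
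\end{proof}

\begin{proposition}\label{cut}
Let $P$ be as in Theorem \ref{main}, and let $l_e$ be the length of $e\in I$. The angles of a block with no edge in $I$ are those of a hyperideal tetrahedron. A block $B$ containing $e\in I$, with $e$ as its axis, has angles in $\mathcal A$ and satisfies (\ref{gray}) at $l=l_e$. Moreover,
$$\sum_{B\ni e}\Theta_B(\ii l_e)=\theta_e,$$
and $\Vol(P)$ is the sum of the volumes of the tetrahedra associated with the blocks.
\end{proposition}

\begin{proof}
In a face $H_f$, a regular edge is perpendicular to both neighbouring sides. So two regular edges of $H_f$ lie on ultraparallel lines: otherwise their point of intersection, finite or ideal, and their two nearest endpoints would form a triangle with two non-acute angles. Thus three faces that meet pairwise in regular edges have a common perpendicular plane. Under orthogonal projection to this plane, $P$ maps into the intersection of the three corresponding half-planes, and the three edges map to three distinct corners of this intersection. So the intersection is a triangle, and the three angles add up to less than $\pi$.

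Let $e\in I$ have adjacent faces $f,f'$. The blocks containing $e$ are $\{f,f',g_{i-1},g_i\}$ for $i=1,\dots,d$, where $g_0,\dots,g_d$ occur in this order around $f$. Since $I$ is separated, all the other edges of these blocks are regular. Let $N_f$ denote the outward unit normal of $H_f$ in $\mathbb R^{3,1}$. The endpoint of $e$ on $H_f$ is
$$o=\frac{N_{f'}+\cosh l_e\,N_f}{\sinh l_e}.$$
It is a vertex of $P$ not on $H_{g_i}$, so $\langle o,N_{g_i}\rangle<0$. Together with the same statement at the other endpoint, this is (\ref{gray}). Adding the two inequalities for $\{j,k\}$ gives $\theta_j+\theta_k<\pi$. So the angles lie in $\mathcal A$.

Draw $H_f$ in the Klein model centered at $o$. The Euclidean outward normal of the side $H_f\cap H_{g_i}$ is the projection of $N_{g_i}$ to the orthogonal complement of $N_f$ and $N_{f'}$. By convexity, these normals turn monotonically as $i$ increases. The first and the last point along the two sides at $o$, so the total turning is $\theta_e$. The angle between consecutive normals has cosine $F(\cosh l_e)$ for the corresponding block. This proves the angle formula.

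Now glue the tetrahedra associated with the blocks along their corresponding truncation faces, which are congruent. The result is a convex deeply truncated polyhedron with the same combinatorics and the same dihedral angles as $P$. By \cite{RH} it is congruent to $P$.
\end{proof}

\begin{proposition}\label{prismvol}
Let $P$ be a prism as in Theorem \ref{prism}(1). The $d$ tetrahedra in (\ref{Yprism}) have angles in $\mathcal A$. There is a unique $l>0$ with $\sum_i\Theta_i(\ii l)=2\pi$, and for this $l$,
$$\sum_iv_i(l)=2\Vol(P).$$
\end{proposition}

\begin{proof}
By Bao and Bonahon\,\cite{BB}, the dihedral angles are real-analytic coordinates on the space of such prisms, and they range over a convex open set. Their conditions, together with our hypothesis, show that the angles of each tetrahedron lie in $\mathcal A$. They also show that the exterior angles at the lateral edges add up to more than $2\pi$. By Proposition \ref{mono}(1), $l$ exists, is unique, and depends analytically on the angles. So both sides of the identity are analytic.

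If all angles are acute, then (\ref{gray}) holds. The tetrahedra of Lemma \ref{block} then fit together around their common axis to form a prism with the given angles, which must be $P$. So the identity holds on an open set, and hence everywhere.
\end{proof}

\section{Asymptotics}\label{asy}

Consider tetrahedra with a common axis and with colors as in Section \ref{geo}. Suppose they form a chain in which consecutive ones share a vertex triple containing the axis. Let $R_i$, $U_i$ and $\Theta_i$ be their associated functions, and let $w\in\{1,\frac12\}$. Suppose that $\mathcal R$ is an even entire function with
$$\mathcal R^{1/w}=\mathrm{const}\cdot\prod_iR_i,$$
where the constant has modulus $1$. Define
$$S_r=\sum_a\mathrm H(a,b)\,\mathcal R(x(a)),$$
where the sum is over the colors $a$ that are $r$-admissible for all the tetrahedra. We assume that all the vertex triples prescribe the same parity for $a$.

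\begin{proposition}\label{saddle}
Suppose $|x(b)|\to\theta\in(0,\pi]$, and $l^*>0$ satisfies
$$w\sum_i\Theta_i(\ii l^*)=\theta,\qquad V:=w\sum_iv_i(l^*)>0.$$
Then $\lim_{r\to\infty}\hbar\log|S_r|=V$.
\end{proposition}

\begin{proof}
Let $h(z)=w\sum_iU_i(z)-\theta l$ on $\overline D$, and let $z^*=\ii l^*$. Then $h(z^*)=V$. By Hartogs' lemma\,\cite[Theorem 4.1.9]{H}, for every compact set $E\subset\mathbb C$,
\begin{equation}\label{hart}
\limsup_{r\to\infty}\ \max_E\big(\hbar\log|\mathcal R|-\theta l\big)\leqslant\max_E\Big(w\sum_iU_i-\theta l\Big).
\end{equation}

\smallskip\noindent\emph{Step 1: the contour.}
By Proposition \ref{mono}(1), $z^*$ is the unique minimum of $h$ on the imaginary axis, and it is non-degenerate. Since $h$ is harmonic near $z^*$ and even in $x$, it has a strict local maximum at $z^*$ in the horizontal direction. Also $h$ has asymptotic slope
$$w\sum_i(\pi-\theta_{4,i})-\theta>0$$
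as $l\to\infty$, where $\theta_{4,i}$ is the angle $\theta_4$ of the $i$-th tetrahedron.

Let $\Omega$ be the component of $\{h<V\}\subset\overline D$ that contains $z^*+\epsilon$ for small $\epsilon>0$. It is bounded and does not meet the imaginary axis. The minimum of $h$ on $\Omega$ is not attained in $D$, so $\Omega$ meets the real axis or the line $x=\pi$. In the second case, Proposition \ref{mono}(3) shows that $\Omega$ contains the point $\pi$. In both cases, $\Omega$ contains a real point $X\in(0,\pi)$.

Join $z^*$ to $X$ by a path in $\Omega\cap D$ that starts horizontally and ends vertically. Together with its mirror image, it gives a path $\gamma$ from $-X$ to $X$. For each $r$ we move the vertical ends by $O(\hbar)$ so that $X\in\hbar\mathbb Z$.

\smallskip\noindent\emph{Step 2: changing the range of summation.}
Let $S'_r$ be the sum with the same summand, taken over all colors $a$ of the prescribed parity with $|x(a)|<X$.

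An admissible color satisfies $|x(a)|<\min\{\tau_3,\tau_4\}+o(1)\leqslant t_3+o(1)$ for each tetrahedron. So by Proposition \ref{mono}(2) and (\ref{hart}), the admissible terms with $|x(a)|>X$ are at most $e^{(h(X)+o(1))/\hbar}$, and $h(X)<V$.

Next suppose that $a$ is not admissible and $\mathcal R(x(a))\neq0$. Then no $R_i$ vanishes at $x(a)$. Applying Lemma \ref{far} along the chain, we see that $a$ is non-admissible for every tetrahedron, and that $\mathcal R(x(a))$ is bounded. Since $V>0$, it suffices to prove the result for $S'_r$.

\smallskip\noindent\emph{Step 3: exact cancellation.}
Let $\phi=|x(b)|$, so that $b'=(\pi-\phi)/\hbar$ is a positive integer. Since $r$ is odd, $\pi x(b)/\hbar$ is an odd multiple of $\pi/2$. It follows that
$$\mathrm H(a,b)=\pm\frac{\cos(\phi\,x(a)/\hbar)}{\sin\hbar},$$
with a sign independent of $a$. The points $x(a)$ with $a$ of a fixed parity lie in a coset $L$ of $2\hbar\mathbb Z$, and $L\sqcup(-L)=\hbar(\mathbb Z+\frac12)$. As $\mathcal R$ is even,
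$$S'_r=\pm\frac1{2\sin\hbar}\sum_{x\in\hbar(\mathbb Z+\frac12),\ |x|<X}\mathcal R(x)\,e^{\ii\phi x/\hbar}.$$
Let $\kappa(z)=(1+e^{2\pi\ii z/\hbar})^{-1}$. It has residue $-\hbar/(2\pi\ii)$ at each point of $\hbar(\mathbb Z+\frac12)$, and it is uniformly bounded on $\gamma$. Apply the residue theorem to $\mathcal R(z)e^{\ii\phi z/\hbar}\kappa(z)$ on the region between $\gamma$ and $-\gamma$. Substituting $z\mapsto-z$ on the lower path and using $\kappa(-z)=e^{2\pi\ii z/\hbar}\kappa(z)$, we get
\begin{equation}\label{int}
S'_r=\pm\frac1{2\hbar\sin\hbar}\int_\gamma\mathcal R(z)\,e^{\ii\phi z/\hbar}\,\big(1-e^{2\ii b'z}\big)\,\kappa(z)\,dz.
\end{equation}

\smallskip\noindent\emph{Step 4: the saddle point.}
By (\ref{hart}), the part of (\ref{int}) outside a small neighbourhood of $z^*$ is $O(e^{(V-\delta)/\hbar})$ for some $\delta>0$. Near $z^*$ the function $\mathcal R$ has no zeros, by Proposition \ref{factor}. So up to a constant of modulus $1$,
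$$\mathcal R(z)\,e^{\ii\phi z/\hbar}=e^{\Phi_r(z)/\hbar},$$
where $\Phi_r$ is holomorphic and real on the imaginary axis. The $\Phi_r$ converge uniformly near $z^*$ to a function $\Phi$ with $\mathrm{Re}\,\Phi=h$, $\Phi'(z^*)=0$ and $\Phi''(z^*)<0$. Hence $\Phi_r$ has a critical point $z_r\to z^*$ on the imaginary axis.

The amplitudes $(1-e^{2\ii b'z})\kappa(z)$ are holomorphic near $z^*$. Because $b'\geqslant1$ and $l^*>0$, they are bounded above and away from $0$, uniformly in $r$. Move $\gamma$ slightly so that it passes horizontally through $z_r$. Laplace's method then shows that the absolute value of the integral lies between two constant multiples of $\sqrt\hbar\,e^{\Phi_r(z_r)/\hbar}$. Since $\Phi_r(z_r)\to V$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The parity of each triple of pairwise adjacent faces is the sum of the parities at the vertices it encloses. So the assumed admissible extension of $a_J$ gives the parity conditions for all blocks. For large $r$, the inequalities required of the triples of regular edges follow from $a_j>r/2$ and Proposition \ref{cut}.

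Since $I$ is separated, (\ref{Ystack}) and Proposition \ref{factor} give
$$\widehat{\mathrm Y}_r(\Gamma,b_I;a_J)=\prod_{B\cap I=\varnothing}\sj_B^2\ \cdot\ \prod_{e\in I}\Big(\sum_a\mathrm H(a,b_e)\prod_{B\ni e}R_B(x(a))\Big).$$
By Costantino's theorem, each factor of the first product has growth rate twice the volume of its block. To the factor of $e\in I$ we apply Proposition \ref{saddle} with $w=1$, $\theta=\theta_e$ and $l^*=l_e$. By Proposition \ref{cut} and Lemma \ref{block}, its hypotheses hold, and $V>0$ is twice the total volume of the blocks containing $e$. Adding the growth rates and using Proposition \ref{cut} gives $2\Vol(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prism}]
(1) Multiply the expressions (\ref{single}) for the $d$ tetrahedra around the axis. Each vertex triple containing the axis occurs twice, and $\ii^{-a}$ is a constant multiple of $(-1)^T$, where $T$ is the half-sum of such a triple. By (\ref{face}), $\prod_i\sj_i(a)=\mathcal R(x(a))$ for an even meromorphic function $\mathcal R$ whose square is $\prod_iR_i$. In particular $\mathcal R$ is entire.

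Apply Proposition \ref{saddle} with $w=\frac12$, $b=0$ and $\theta=\pi$. By Proposition \ref{prismvol}, its hypotheses hold with $V=\Vol(P)>0$. By (\ref{Yprism}), $\hbar\log|\mathrm Y_r|\to2\Vol(P)$.

(2) The double of the pyramid across the truncation face of its apex is a prism as in (1), of twice the volume. The result follows from (1) and (\ref{Ypyr}).
\end{proof}

\end{document}
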